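\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\cov}{Cov}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Orthogonal polynomials of circular ensembles]{Short proofs of the limit theorems for orthogonal polynomials of circular ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Najnudel, Nikeghbali and Rouault found the deterministic limit, the fluctuations and the large deviations of the logarithms of the orthogonal polynomials of the circular Jacobi ensemble, evaluated at $1$. We give short and complete proofs of these three theorems. The large deviation principle is read from the density of the increments by Jensen's inequality, with no Laplace transform asymptotics and no convex duality. We also correct a sign in the first theorem and the state space in the third.
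\end{abstract}
\maketitle

\section{Introduction}

This note concerns the values at $z=1$ of the orthogonal polynomials attached to a circular Jacobi ensemble. Their logarithms form a random walk with independent steps. Najnudel, Nikeghbali and Rouault \cite{NNR} described its deterministic limit, its fluctuations and its large deviations in their Theorems 2.1, 2.2 and 3.1 (we always quote the arXiv version). We prove these three theorems for the same ranges of parameters, without using any result of \cite{NNR}.

The last polynomial of the sequence is a characteristic polynomial. For Haar unitary matrices, the central limit theorem for its logarithm is due to Keating and Snaith \cite{KS}, its large deviations to Hughes, Keating and O'Connell \cite{HKO}, and its splitting into independent factors to Bourgade, Hughes, Nikeghbali and Yor \cite{BHNY}. The study of the whole walk in \cite{NNR} follows Rouault's work on random determinants \cite{Rou}. Finer estimates for the real part of the endpoint, derived from its Laplace transform, are given in \cite{DHR,MN}.

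Here is the model. Let $\beta>0$, $\beta'=\beta/2$ and $\Re\delta>-1/2$. Draw angles $\theta_1,\dots,\theta_n$ with density proportional to
\[
\prod_{j<k}|e^{\ii\theta_j}-e^{\ii\theta_k}|^\beta\prod_j(1-e^{-\ii\theta_j})^\delta(1-e^{\ii\theta_j})^{\bar\delta},
\]
and give the points $e^{\ii\theta_j}$ weights drawn independently from the Dirichlet law of parameter $\beta'$. Let $\Phi_{0,n},\dots,\Phi_{n-1,n}$ be the monic orthogonal polynomials of this measure, and let $\Phi_{n,n}(z)=\prod_j(z-e^{\ii\theta_j})$. The deformed Verblunsky coefficients are $\gamma_j=1-\Phi_{j+1,n}(1)/\Phi_{j,n}(1)$. With principal logarithms (see Section \ref{s:log}),
\begin{equation}\label{walk}
\log\Phi_{k,n}(1)=W_1+\dots+W_k,\qquad W_j:=\log(1-\gamma_{j-1}).
\end{equation}

Put $r_j=\beta'(n-j)$. The only fact we take from random matrix theory is the following, due to Killip and Nenciu \cite{KN} for $\delta=0$ and to Bourgade, Nikeghbali and Rouault \cite[Section 3]{BNR} in general. \emph{The $W_j$ are independent. If $\delta=0$, then $\gamma_{j-1}$ has density $\frac{r_j}{\pi}(1-|z|^2)^{r_j-1}$ on the unit disc for $j<n$, and $\gamma_{n-1}$ is uniform on the unit circle. For general $\delta$, the law of $W_j$ is the law for $\delta=0$ multiplied by $e^{\bar\delta w+\delta\bar w}$ and normalized.} We write $\PP_0$ and $\E_0$ when $\delta=0$. As in \cite{NNR}, there are two regimes.

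$\bullet$ First regime: $\delta$ does not depend on $n$.

$\bullet$ Second regime: $\delta=\beta'\dd n$ for a fixed $\dd$ with $\Re\dd>0$.

The main simplification concerns large deviations. In \cite{NNR}, the rate function is built from a function $H$ which is found by computing a limiting cumulant generating function and taking its Legendre transform. But $H$ is already the exponent in the density of the steps. Under $\PP_0$ the variables $r_jH(W_j)$, $j<n$, are independent standard exponentials, and their sum is $\beta'n^2$ times a discrete version of the rate function. The upper bound then follows from the inequalities of Jensen and Markov, and the lower bound from integrating the density over small discs. For the other two theorems, we expand the moments of each step before summing. This removes the Abel--Plana and Binet remainders of \cite{NNR}.

Reading large deviations from an explicit density is a familiar device in random matrix theory. See \cite{BG} for eigenvalues, and the account in \cite{BSZ} of the work of Gamboa, Nagel and Rouault for Verblunsky coefficients at speed $n$. Writing a rate function as a supremum over partitions is also classical \cite{LS}; Lemma \ref{l:part} is an easy instance of a formula going back to Goffman and Serrin \cite{GS}. The compactness argument in the upper bound is the usual one from $\Gamma$-convergence.

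Two statements of \cite{NNR} need a correction. The constant $\frac1\beta-\frac12$ in Theorem \ref{t:lln}(2) has the opposite sign in their statement, though not in their proof. Their large deviation principle is stated on c\`adl\`ag paths, where the upper bound for closed sets and the compactness of level sets both fail (Section \ref{s:comment}). We keep their weak topology and their rate function, and drop the requirement of right continuity. All their other assertions in that theorem follow as stated.

Section 2 treats the deterministic limit and the fluctuations, and Section 3 the large deviations. The two are logically independent. The appendix computes the moments of one step and justifies \eqref{walk}. We identify $\mathbb C$ with $\mathbb R^2$, and write $\Psi=\Gamma'/\Gamma$ and $\cJ(u)=u\log u-u+1$.

\section{Convergence and fluctuations}

For $\Re\dd>0$ and $u,t\in[0,1]$, let
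\begin{gather*}
f(u)=\log(u+2\Re\dd)-\log(u+\bar\dd),\\
\mathcal E_\dd(t)=\int_{1-t}^1f(u)\,du,\qquad \mathcal F_\dd(t)=f(1)-f(1-t),\\
\mathcal Z_t^\dd=\frac1{\beta'}\begin{pmatrix}\frac1{1-t+2\Re\dd}-\Re\frac1{2(1-t+\dd)}&\Im\frac1{2(1-t+\dd)}\\[4pt] \Im\frac1{2(1-t+\dd)}&\Re\frac1{2(1-t+\dd)}\end{pmatrix}.
\end{gather*}
Setting $\dd=0$ gives $f=0$ and $\mathcal Z^0_t=I_2/(\beta(1-t))$ for $t<1$. The centered walk is
\[
\zeta_n(t)=\sum_{j\le nt}A_j,\qquad A_j=W_j-\E W_j .
\]

\subsection{Convergence to a deterministic limit}

\begin{thm}\label{t:lln}
Let $n\to\infty$.
\begin{enumerate}
\item In the first regime, $\E\log\Phi_{n,n}(1)-\frac\delta{\beta'}\log n$ has a finite limit, and $\E\log\Phi_{\lfloor nt\rfloor,n}(1)\to-\frac\delta{\beta'}\log(1-t)$ for $t<1$.
\item In the second regime, uniformly in $t\in[0,1]$,
\[
\E\log\Phi_{\lfloor nt\rfloor,n}(1)=n\mathcal E_\dd\Big(\frac{\lfloor nt\rfloor}n\Big)+\Big(\frac1\beta-\frac12\Big)\mathcal F_\dd(t)+O\Big(\frac1n\Big).
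\]
\item In the first regime, $\cov\zeta_n(1)/\log n\to I_2/\beta$, and $\cov\zeta_n(t)\to\int_0^t\mathcal Z^0_s\,ds$ for $t<1$.
\item In the second regime, $\cov\zeta_n(t)\to\int_0^t\mathcal Z^\dd_s\,ds$ for $t\le1$.
\item In the second regime, $\sup_{t\le1}|n^{-1}\log\Phi_{\lfloor nt\rfloor,n}(1)-\mathcal E_\dd(t)|\to0$ in $L^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p=r_j+\bar\delta$ and $q=r_j+2\Re\delta$. As $\Re z\to\infty$, we have $\Psi(z+1)=\log z+\frac1{2z}+O(|z|^{-2})$ and $\Psi'(z+1)=\frac1z+O(|z|^{-2})$ \cite[5.11.2, 5.15.8]{DLMF}. So Lemma \ref{l:mom} gives, for large $r_j+\Re\delta$ and up to errors $O(|p|^{-2}+q^{-2})$,
\begin{equation}\label{step}
\E W_j\approx\log\frac qp+\frac1{2q}-\frac1{2p},\qquad \E|A_j|^2\approx\frac1q,\qquad \E A_j^2\approx\frac1q-\frac1p .
\end{equation}
The last two moments determine $\cov A_j$, whose diagonal entries are $\frac12(\E|A_j|^2\pm\Re\E A_j^2)$ and whose off-diagonal entry is $\frac12\Im\E A_j^2$.

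\emph{Proof of (1) and (3).} The law of $W_j$ depends only on $k=n-j$. For $k\ge1$, \eqref{step} gives
\[
\E W_j=\frac\delta{\beta'k}+O(k^{-2}),\qquad\cov A_j=\frac{I_2}{\beta k}+O(k^{-2}).
\]
Sum over $n-\lfloor nt\rfloor\le k\le n-1$. When $t=1$, the term $k=0$ and the errors add up to a convergent series. When $t<1$, the errors add up to $O(1/n)$ and $\sum1/k\to-\log(1-t)$.

\emph{Proof of (2) and (4).} With $u=1-j/n$, \eqref{step} gives, uniformly in $j$,
\[
\E W_j=f(u)+\frac{f'(u)}{\beta n}+O(n^{-2}),\qquad\cov A_j=\frac1n\mathcal Z^\dd_{j/n}+O(n^{-2}).
\]
Thus (4) is the convergence of a Riemann sum. Since $f$ is smooth on $[0,1]$, the increments of $n\mathcal E_\dd$ and $\mathcal F_\dd$ between $(j-1)/n$ and $j/n$ are $f(u)+f'(u)/(2n)$ and $f'(u)/n$, up to $O(n^{-2})$. Hence $\E W_j$ is the increment of $n\mathcal E_\dd+(\frac1\beta-\frac12)\mathcal F_\dd$ up to $O(n^{-2})$, and summing gives (2).

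\emph{Proof of (5).} By (2), $\log\Phi_{\lfloor nt\rfloor,n}(1)-n\mathcal E_\dd(t)=\zeta_n(t)+O(1)$ uniformly in $t$. By Doob's inequality and (4), $\E\sup_t|\zeta_n(t)|^2$ is bounded.
\end{proof}

\subsection{Fluctuations}

Let $D_T$ and $D$ be the spaces of complex c\`adl\`ag paths on $[0,T]$ and on $[0,1)$ that vanish at $0$. In this subsection they carry the Skorokhod topology. Let $\zeta^\dd_t=\int_0^t(\mathcal Z_s^\dd)^{1/2}d\mathbf B_s$, where $\mathbf B$ is a standard planar Brownian motion.

\begin{thm}\label{t:clt}
\begin{enumerate}
\item In the second regime, $\zeta_n$ converges in law to $\zeta^\dd$ in $D_1$.
\item In the first regime, put $\Theta_n=(\log\Phi_{n,n}(1)-\frac\delta{\beta'}\log n)/\sqrt{\log n}$. Then $(\zeta_n,\Theta_n)$ converges in law to $(\zeta^0,\Theta)$ in $D\times\mathbb C$, where $\Theta$ is a centered Gaussian vector of covariance $I_2/\beta$, independent of $\zeta^0$.
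\end{enumerate}
\end{thm}

\begin{proof}
We use the invariance principle for independent centered steps, a special case of \cite[Chapter 7, Theorem 1.4]{EK}. It states that if $\cov\zeta_n(t)\to C(t)$ for all $t\le T$, with $C$ continuous, and if $\sum_{j\le nT}\E|A_j|^4\to0$, then $\zeta_n$ converges in $D_T$ to the continuous centered Gaussian process with independent increments and covariance $C$.

By Lemma \ref{l:mom}, $\E|A_j|^4\le9(\E|A_j|^2)^2$. This is $O(n^{-2})$ in the second regime and $O((n-j+1)^{-2})$ in the first. With Theorem \ref{t:lln}, we obtain (1), and also $\zeta_n\to\zeta^0$ in $D_T$ for every $T<1$ in the first regime.

In the first regime $\sum_{j\le n}\E|A_j|^4$ is bounded, so Lyapunov's theorem gives $\zeta_n(1)/\sqrt{\log n}\to\Theta$ in law. We conclude as in \cite{Rou,NNR}. Fix $T<1$. By Theorem \ref{t:lln}, both $\Theta_n$ and $\zeta_n(1)/\sqrt{\log n}$ differ by $o(1)$ in $L^2$ from $(\zeta_n(1)-\zeta_n(T))/\sqrt{\log n}$, which is independent of $\zeta_n|_{[0,T]}$. This gives the joint convergence in $D_T\times\mathbb C$ for every $T<1$, hence in $D\times\mathbb C$.
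\end{proof}

\section{Large deviations}

\subsection{Notation and main statements}

We follow the terminology of \cite{DZ} for the large deviation principle (LDP). In this section $\delta=\beta'\dd n$, $T>0$, and
\[
\text{either}\quad \dd=0,\ T<1,\qquad\text{or}\quad\Re\dd>0,\ T\le1 .
\]
The random path is $X_n(t)=n^{-1}\log\Phi_{\lfloor nt\rfloor,n}(1)$, $t\in[0,T]$. Let $B_T\supset D_T$ be the space of bounded complex Borel functions on $[0,T]$ that vanish at $0$. Its \emph{weak topology} is generated by the maps $x\mapsto\int x\,d\mu$, where $\mu$ is any finite signed measure on $[0,T]$. On $D_T$ it induces the topology of \cite{NNR}. The values of $X_n$ lie in a finite-dimensional subspace, so no question of measurability arises.

The logarithm maps the disc $|1-z|<1$ onto
\[
\Omega=\{w=\xi+\ii\eta:\ |\eta|<\pi/2,\ e^\xi<2\cos\eta\}.
\]
Set $H=\infty$ outside $\Omega$, and
\[
H(w)=-\log\big(1-|1-e^w|^2\big)=-\xi-\log(2\cos\eta-e^\xi),\qquad w\in\Omega .
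\]
If $x\in B_T$ has bounded variation, let $x'$ be its almost everywhere derivative and $x^\sg(t)=x(t)-\int_0^tx'$ its singular part. When $x^\sg$ is real and nonincreasing, put
\[
\cH_0(x)=\int_0^T(1-t)H(x'(t))\,dt-\int_0^T(1-t)\,dx^\sg(t),
\]
the second term being a Riemann--Stieltjes integral. For all other $x$, put $\cH_0(x)=\infty$. Finally, let
\begin{gather*}
\ell(x)=2\Re\big(\bar\dd\,x(T)\big),\qquad\cH_\dd=\cH_0-\ell-\mathcal C_\dd(T),\\
\mathcal C_\dd(T)=\int_{1-T}^1\big[\cJ(u+\dd)+\cJ(u+\bar\dd)-\cJ(u)-\cJ(u+2\Re\dd)\big]\,du .
\end{gather*}
On $D_T$, this $\cH_\dd$ is the rate function of \cite{NNR}.

\begin{thm}\label{t:ldp}
The sequence $(X_n)$ satisfies the LDP in $B_T$, for the weak topology, with speed $\beta'n^2$ and good rate function $\cH_\dd$.
\end{thm}

The consequences for c\`adl\`ag paths are as follows. Part (3) is Theorem 3.2 of \cite{NNR}.

\begin{cor}\label{c:ldp}
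The speed being $\beta'n^2$:
\begin{enumerate}
\item In $D_T$ with the weak topology, $\cH_\dd$ is lower semicontinuous, the lower bound holds for all open sets, and the upper bound holds for all compact sets.
\item The full LDP holds, with good rate function $\cH_\dd$, in the space of all c\`adl\`ag paths on $[0,T]$, with the topology generated by $x(T)$ and the integrals against atomless measures. Here a nonzero value $x(0)$ counts as a jump at time $0$.
\item $X_n(T)$ satisfies the LDP in $\mathbb C$ with good rate function $w\mapsto\inf\{\cH_\dd(x):x\in D_T,\ x(T)=w\}$.
\end{enumerate}
\end{cor}

\subsection{Proof of Theorem \ref{t:ldp}}

The function $2\cos\eta-e^\xi$ is concave on the strip $|\eta|\le\pi/2$, decreasing in $\xi$, at most $2$, and equal to $1$ at the origin. Hence $\Omega$ is convex, $H$ is convex, and
\begin{align}
H(w)&\ge-\xi-\log2,\label{Ha}\\
H(w-s)&\le H(w)+s&&(s\ge0),\label{Hb}\\
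H((1-h)w)&\le-(1-h)\xi-\log h&&(w\in\overline\Omega,\ 0<h<1).\label{Hc}
\end{align}
Moreover $H$ is nonnegative, lower semicontinuous and smooth on $\Omega$, with $H(0)=0$. On $\overline\Omega$ we have $\xi\le\log2$ and $|\eta|\le\pi/2$, so $|w|\le3-\xi$.

Under $\PP_0$ and for $j<n$, the variable $W_j$ has density
\begin{equation}\label{dens}
\frac{r_j}\pi\,e^{2\xi-(r_j-1)H(w)}\quad\text{on }\Omega .
\end{equation}
Also $\PP_0(1-|\gamma_{j-1}|^2\le s)=s^{r_j}$, which says that $r_jH(W_j)$ is a standard exponential variable. For general $\dd$, the law of $X_n$ is $Q_n/Q_n(B_T)$, where
\[
Q_n(A)=\E_0\big[e^{\beta'n^2\ell(X_n)};\,X_n\in A\big].
\]
We show that $I=\cH_0-\ell$ has compact level sets, that $Q_n$ satisfies both large deviation bounds with $I$, and that $\inf I=\mathcal C_\dd(T)$. The two bounds applied to $B_T$ then give $(\beta'n^2)^{-1}\log Q_n(B_T)\to-\mathcal C_\dd(T)$, and the theorem follows.

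\medskip\noindent$\bullet$ \textsl{First step: the rate function and the topology.}

Call $x\in B_T$ \emph{admissible} if all its slopes $(x(t)-x(s))/(t-s)$ lie in $\overline\Omega$. For a partition $\Pi:0=t_0<\dots<t_m=T$, let $\Delta_i=t_i-t_{i-1}$, let $v_i$ be the slope of $x$ between $t_{i-1}$ and $t_i$, and set
\[
S_\Pi(x)=\sum_{i:\,t_i<1}(1-t_i)\Delta_iH(v_i).
\]

\begin{lem}\label{l:part}
If $\cH_0(x)<\infty$, then $x$ is admissible. If $x$ is admissible, then $\cH_0(x)=\sup_\Pi S_\Pi(x)$.
\end{lem}

\begin{proof}
Let $\cH_0(x)<\infty$. Each slope is an average of $x'$ minus a nonnegative number, so it lies in $\overline\Omega$. By \eqref{Hb} and Jensen's inequality,
\[
\Delta_iH(v_i)\le\int_{t_{i-1}}^{t_i}H(x')\,dt-\big(x^\sg(t_i)-x^\sg(t_{i-1})\big).
\]
Multiplying by $1-t_i$ and summing gives $S_\Pi(x)\le\cH_0(x)$.

Now let $x$ be admissible. Then $\Im x$ is Lipschitz and $\Re x(t)-t\log2$ is nonincreasing, so $x$ has bounded variation and $x^\sg$ is real and nonincreasing. Write $H(w)=G(w)-\Re w$, where $G\ge-\log2$, and let the mesh of $\Pi$ tend to $0$. For almost every $t$, the slope of the cell containing $t$ tends to $x'(t)$. Fatou's lemma for $G$, and the convergence of Riemann--Stieltjes sums for the linear term, give
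\[
\liminf S_\Pi(x)\ge\int_0^T(1-t)G(x')\,dt-\int_0^T(1-t)\,d\Re x(t)=\cH_0(x).\qedhere
\]
\end{proof}

Call $y$ an \emph{$n$-step path} if $y(t)=\frac1n\sum_{j\le nt}w_j$ with all $w_j\in\overline\Omega$. The path $X_n$ is of this form. Let $V$ denote total variation. Since $|w|\le3-\Re w$ on $\overline\Omega$, all admissible paths and all $n$-step paths belong to
\[
\cX=\{x\in B_T:\ V(x)\le3-\Re x(T)\}.
\]

\begin{lem}\label{l:top}
On $\cX$, the weak topology is that of pointwise convergence. The sets $\cX_K=\{x\in\cX:\Re x(T)\ge-K\}$ are compact.
\end{lem}

\begin{proof}
Evaluations are integrals against Dirac masses. Conversely, given $\mu$ and $\varepsilon>0$, choose a partition whose open cells have $|\mu|$-measure at most $\varepsilon$. For $x,y\in\cX$,
\[
\Big|\int(y-x)\,d\mu\Big|\le|\mu|([0,T])\max_i|y(t_i)-x(t_i)|+\varepsilon V(y-x),
\]
and $V(y-x)\le6+|x(T)|+|y(T)|$. This proves the first claim. The set $\cX_K$ is uniformly bounded and closed in $\mathbb C^{[0,T]}$, so Tychonoff's theorem gives the second.
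\end{proof}

The discrete version of $\cH_0$, for an $n$-step path $y$, is
\[
U_n(y)=\frac1n\sum_{j\le nT,\ j<n}\Big(1-\frac jn\Big)H(w_j).
\]
We have $U_n(y)\ge-(1-T)\Re y(T)-\log2$, by \eqref{Ha} and $H\ge0$. The same bound holds for $\cH_0$ on admissible paths, by Lemma \ref{l:part} with $\Pi=\{0,T\}$. Paths of both kinds have $\Re x(T)\le\log2$ and $|\Im x(T)|\le\pi/2$. So there is a constant $C$ such that, for admissible $x$ and $n$-step paths $y$,
\begin{equation}\label{coer}
I(x)\ge-\kappa\Re x(T)-C,\quad U_n(y)-\ell(y)\ge-\kappa\Re y(T)-C,\quad\ell(y)\le C,
\end{equation}
where $\kappa=1-T+2\Re\dd>0$. Thus each level set of $I$ lies in some $\cX_K$. It is closed by Lemma \ref{l:part}, because admissibility is a closed condition and each $S_\Pi$ is lower semicontinuous. Hence it is compact.

\medskip\noindent$\bullet$ \textsl{Second step: the upper bound.}

Let $F$ be closed and $a<\inf_FI$. We claim that, for large $n$, every $n$-step path $y\in F$ satisfies $U_n(y)-\ell(y)>a$.

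Otherwise, for infinitely many $n$ there is an $n$-step path $y_n\in F$ with $U_n(y_n)-\ell(y_n)\le a$. By \eqref{coer} these paths lie in one $\cX_K$, so a subnet converges to some $x\in F$. Fix $s<t$, and let $m_n$ be the average of the steps $w_j$ of $y_n$ with $ns<j\le nt$. It lies in $\overline\Omega$ and tends, along the subnet, to $(x(t)-x(s))/(t-s)$. So $x$ is admissible. If $t<1$, Jensen's inequality gives
\[
\frac1n\sum_{ns<j\le nt}\Big(1-\frac jn\Big)H(w_j)\ge(1-t)\,\frac{\lfloor nt\rfloor-\lfloor ns\rfloor}n\,H(m_n).
\]
Sum over the cells of any partition $\Pi$ and use the lower semicontinuity of $H$. This yields $S_\Pi(x)\le\liminf U_n(y_n)\le a+\ell(x)$. By Lemma \ref{l:part}, $I(x)\le a$, a contradiction. The claim is proved.

On $\{X_n\in F\}$ we therefore have both $\ell\le U_n-a$ and $\ell\le C$, and hence $\ell\le(1-\frac1n)(U_n-a)+\frac Cn$. Under $\PP_0$, the variable $\beta'n^2U_n(X_n)=\sum r_jH(W_j)$ is a sum of at most $n$ independent standard exponentials. Each has Laplace transform $n$ at the point $1-\frac1n$. Therefore
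\[
Q_n(F)\le n^n\exp\big(-\beta'n(n-1)a+\beta'Cn\big),
\]
and $\limsup(\beta'n^2)^{-1}\log Q_n(F)\le-a$.

\medskip\noindent$\bullet$ \textsl{Third step: the lower bound.}

Let $O$ be open and let $x\in O$ satisfy $\cH_0(x)<\infty$. Since $\ell$ is continuous and $O$ can be shrunk around $x$, it suffices to prove, for any $T\le1$, that
\begin{equation}\label{low}
\liminf(\beta'n^2)^{-1}\log\PP_0(X_n\in O)\ge-\cH_0(x).
\end{equation}
By Lemma \ref{l:top}, there are a finite set $\Sigma$ and $\rho>0$ such that $O$ contains every $y\in\cX$ with $\max_\Sigma|y-x|<\rho$. Take $h\in(0,1)$ with $h\sup|x|<\rho$, and a partition $\Pi\supset\Sigma$ of mesh at most $h$. The points $u_i=(1-h)v_i$ lie in $\Omega$ by \eqref{Hc}. Consider the event
\[
|W_n|\le1,\quad\text{and}\quad|W_j-u_i|\le1/n\ \text{ whenever }\ nt_{i-1}<j\le nt_i,\ j<n .
\]
On this event $X_n(t_i)=(1-h)x(t_i)+O(1/n)$, so $X_n\in O$ for large $n$.

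The condition on $W_n$ has a fixed positive probability. Since $H$ is Lipschitz near $u_i$ and $\beta'\le r_j\le\beta'n$, \eqref{dens} shows that the condition on $W_j$ has probability at least $cn^{-2}e^{-r_jH(u_i)}$ for large $n$, where $c>0$ does not depend on $j$ or $n$. The sum of the $r_j$ over the $i$th cell is at most $\beta'n^2(1-t_i+h)\Delta_i+O(n)$. By independence, the left side of \eqref{low} is at least
\[
-\sum_i(1-t_i+h)\Delta_iH(u_i)\ge-S_\Pi(x)-h\big(|x(T)|-\log h\big).
\]
Here we used $H(u_i)\le H(v_i)$ for the terms with weight $1-t_i>0$, and \eqref{Hc} for those with weight $h$. Since $S_\Pi(x)\le\cH_0(x)$, letting $h\to0$ proves \eqref{low}.

\medskip\noindent$\bullet$ \textsl{Fourth step: the constant.}

If $I(x)<\infty$, then
\[
I(x)=\int_0^T\big[(1-t)H(x')-2\Re(\bar\dd x')\big]\,dt-\int_0^T(1-t+2\Re\dd)\,dx^\sg(t),
\]
and the singular part contributes a nonnegative amount. Fix $u=1-t>0$ and write $z=1-e^w$. The convex function $uH(w)-2\Re(\bar\dd w)$ is minimal where its derivative in $w$ vanishes, that is, where $-u\bar z(1-z)=\bar\dd(1-|z|^2)$. This holds for
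\[
z=-\frac{\dd}{u+\bar\dd},\qquad1-|z|^2=\frac{u(u+2\Re\dd)}{|u+\dd|^2},\qquad w=f(u).
\]
Substituting, the minimum is $\cJ(u+\dd)+\cJ(u+\bar\dd)-\cJ(u)-\cJ(u+2\Re\dd)$. Hence $I\ge\mathcal C_\dd(T)$, with equality when $x(t)=\int_0^tf(1-s)\,ds$. \qed

\subsection{Proof of Corollary \ref{c:ldp}}

Part (1) follows by restriction, since $X_n\in D_T$ and compact subsets of $D_T$ are closed in $B_T$.

For (2), note that the LDP holds in $\cX$, which contains $X_n$ and all paths of finite rate. Apply the contraction principle \cite[Theorem 4.2.1]{DZ} to the map that makes $x\in\cX$ right continuous on $[0,T)$. This map fixes $X_n$. It is continuous, because it changes only countably many values and keeps $x(T)$. It preserves finite values of $\cH_\dd$, and each c\`adl\`ag $y$ of finite rate is the image of $y\mathbf 1_{(0,T]}$, which has the same rate.

For (3), apply the contraction principle to $x\mapsto x(T)$. The infimum can be restricted to $D_T$, because replacing $x^\sg$ by a single jump of size $x^\sg(T)$ at time $T$ does not increase $\cH_\dd$. \qed

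\subsection{Comment on Theorem \ref{t:ldp}}\label{s:comment}

We show that $B_T$ cannot be replaced by $D_T$. Fix $0<s<T$ and let $x_*=-\mathbf 1_{(s,T]}$, which is not in $D_T$. The paths $-\mathbf 1_{[s+1/k,T]}$ are in $D_T$, have bounded rate and converge weakly to $x_*$. So $\cH_\dd$ is not good on $D_T$.

The upper bound for closed sets also fails. For large $n$, let $F_n$ be the set of $n$-step paths such that
\begin{itemize}
\item $|w_j+n-\ii/2|\le1/4$ for $j=\lfloor ns\rfloor+1$;
\item $|w_j|\le1/n$ for all other $j<n$, and $|w_n|\le1$.
\end{itemize}
Each $F_n$ is compact, and paths taken in $F_n$ converge to $x_*$ as $n\to\infty$. Hence $F=\bigcup_nF_n$ is closed in $D_T$. Every path of $F$ has a nonreal jump, so $\inf_F\cH_\dd=\infty$. Yet \eqref{dens} gives $\PP_0(X_n\in F_n)\ge e^{-O(n^2)}$, and passing to general $\dd$ changes this probability by a factor $e^{O(n^2)}$.

Such difficulties are known for random walks whose Laplace transform is not finite everywhere. See \cite{Vys} for a comparison of topologies, and \cite{KM} for a state space that also allows intermediate values at jumps.

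\section{Appendix}

\subsection{The moments of one step}

The Gamma formula below is in \cite{BNR}. We derive it by the change of variables behind the Beta decompositions of \cite{BHNY}.

\begin{lem}\label{l:mom}
Let $p=r_j+\bar\delta$ and $q=r_j+2\Re\delta$. Then
\begin{gather*}
\E W_j=\Psi(q+1)-\Psi(p+1),\qquad\E|A_j|^2=\Psi'(q+1),\\
\E A_j^2=\Psi'(q+1)-\Psi'(p+1),\qquad\E|A_j|^4\le9(\E|A_j|^2)^2 .
\end{gather*}
\end{lem}

\begin{proof}
Let $r=r_j>0$. Parametrize the disc by $1-z=2s\cos\theta\,e^{\ii\theta}$, with $0<s<1$ and $|\theta|<\pi/2$. Then $1-|z|^2=s(1-s)(2\cos\theta)^2$, and the area element is $s(2\cos\theta)^2ds\,d\theta$. For $\Re(a+b)>-1$,
\begin{align*}
\E_0e^{aW_j+b\overline W_j}&=\frac r\pi\int_0^1s^{r+a+b}(1-s)^{r-1}ds\int_{-\pi/2}^{\pi/2}(2\cos\theta)^{2r+a+b}e^{\ii(a-b)\theta}d\theta\\
&=\frac{\Gamma(r+1)\Gamma(r+1+a+b)}{\Gamma(r+1+a)\Gamma(r+1+b)}.
\end{align*}
We used Euler's Beta integral and Cauchy's formula \cite[5.12.5]{DLMF}, by which the integral in $\theta$ equals $\pi\Gamma(2r+1+a+b)/(\Gamma(r+1+a)\Gamma(r+1+b))$. If $r=0$, then $s=1$, $\theta$ is uniform, and the result is the same.

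Passing to general $\delta$ shifts $(a,b)$ by $(\bar\delta,\delta)$. So near the origin, and up to a constant, $\log\E e^{aW_j+b\overline W_j}$ equals
\[
\log\Gamma(q+1+a+b)-\log\Gamma(p+1+a)-\log\Gamma(\bar p+1+b).
\]
Differentiation gives the three identities, and
\[
\E|A_j|^4=\Psi'''(q+1)+2(\E|A_j|^2)^2+|\E A_j^2|^2 .
\]
To finish, note that $|\E A_j^2|\le\E|A_j|^2$ and that, for $x>0$,
\[
\Psi'''(x)=6\sum_{k\ge0}(x+k)^{-4}\le6\Big(\sum_{k\ge0}(x+k)^{-2}\Big)^2=6\Psi'(x)^2.\qedhere
\]
\end{proof}

\subsection{The complex logarithm}\label{s:log}

As in \cite{NNR}, $\log\Phi_{k,n}(1)$ means $\sum_i\log(1-z_i)$, where the $z_i$ are the zeros of $\Phi_{k,n}$. They lie in the closed unit disc, and almost surely none equals $1$. Let $\Phi^*_{k,n}(z)=\prod_i(1-\bar z_iz)$. The Szeg\H{o} recursion reads
\[
R_j(z):=\frac{\Phi^*_{j+1,n}(z)}{\Phi^*_{j,n}(z)}=1-\alpha_jz\,\frac{\Phi_{j,n}(z)}{\Phi^*_{j,n}(z)},
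\]
where $|\alpha_j|\le1$ and $\Phi_{j,n}/\Phi^*_{j,n}$ is a Blaschke product. So $\Re R_j>0$ on $[0,1]$, and $R_j(1)=1-\bar\gamma_j$. Both $\sum_i\log(1-\bar z_iz)$ and $\sum_{j<k}\log R_j(z)$ are continuous logarithms of $\Phi^*_{k,n}$ on $[0,1]$ that vanish at $0$. They therefore agree at $z=1$, and conjugation gives \eqref{walk}.

\end{document}
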